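\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{definition}{Definition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\FFD}{\mathrm{FFD}}

\title{Improving Both Bounds for MULTIFIT on Uniform Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study makespan minimization on machines with different speeds. The classical MULTIFIT algorithm searches for a deadline at which First Fit Decreasing packs all the jobs. Its worst-case ratio on identical machines is $13/11$, but its ratio on uniform machines is unknown. Friesen and Langston (1983) placed it between $1.341$ and $1.4$, and Chen (1991) lowered the upper bound to about $1.38$.

We improve both ends. We prove that First Fit Decreasing succeeds at every deadline that is at least $11/8=1.375$ times the optimal makespan. We also give an instance with $110$ machines on which it fails at every deadline below $1.3559$ times the optimum. Hence the lower bound of Friesen and Langston is not tight. These results halve the gap, but they do not determine the exact ratio.
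\end{abstract}

\section{Introduction}

Assigning independent jobs to parallel machines so that all of them finish early is one of the oldest problems in approximation algorithms. On \emph{uniform machines}, each job has a size, the $m$ machines have speeds $s_1\le\dots\le s_m$, and machine $j$ needs time $x/s_j$ for a job of size $x$. The \emph{makespan} of an assignment is the time at which the last machine finishes. We write $\OPT$ for the smallest possible makespan.

\paragraph{MULTIFIT}
A schedule meets a deadline $T$ exactly when it packs the jobs into bins of capacities $Ts_1,\dots,Ts_m$. First Fit Decreasing, written $\FFD(T)$, takes the jobs from largest to smallest and puts each into the first bin that has room for it. It \emph{succeeds} if every job is packed. MULTIFIT runs a binary search on $T$ and returns the packing found at the smallest successful deadline. Coffman, Garey and Johnson~\cite{CGJ78} introduced it for identical machines. Friesen and Langston~\cite{FL83} extended it to uniform machines, with the bins ordered from smallest to largest as above.

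Let $r^*$ be the infimum of the numbers $r$ such that, on every instance, $\FFD(T)$ succeeds for all $T\ge r\cdot\OPT$. The lower end of the search interval never exceeds $r^*\cdot\OPT$. Thus MULTIFIT is an $r^*$-approximation, up to an error that halves with each search step.

\paragraph{Upper bounds}
Friesen and Langston~\cite{FL83} proved that $r^*\le 1.4$, and Chen~\cite{Chen91} reduced this to about $1.38$. To our knowledge, there has been no improvement since. Our first result lowers the bound to $1.375$.

\begin{theorem}\label{thm:upper}
On every instance with uniform machines, $\FFD(T)$ succeeds for all $T\ge\frac{11}{8}\OPT$.
\end{theorem}

The proof uses minimal counterexamples, domination and weighting, which are the standard tools for MULTIFIT~\cite{CGJ78,FL83,Chen91}. Its starting point is that one affine weight function handles every machine that has at least three jobs in the optimal schedule. Only machines with two jobs remain, and domination tells us a great deal about them. Section~\ref{sec:overview} outlines the argument.

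\paragraph{Lower bounds}
The best lower bound we know of is $r^*\ge1.341$, also from~\cite{FL83}. Our second result shows that this is not the right value.

\begin{theorem}\label{thm:lower}
There is an instance with $110$ machines and $249$ jobs on which $\FFD(T)$ fails for every $T<1.3559\cdot\OPT$. On this instance MULTIFIT has makespan at least $1.3559\cdot\OPT$, however its search is carried out.
\end{theorem}

Together, the theorems give $1.3559\le r^*\le1.375$. We have not been able to close the remaining gap.

\subsection{Further Related Work}

On identical machines, the original bound of $1.22$~\cite{CGJ78} was improved to $1.2$ by Friesen~\cite{Fri84}, who also gave the lower bound $13/11$. Yue~\cite{Yue90} showed that $13/11$ is exact. This analysis has found a use in fair division: Huang and Segal-Halevi~\cite{HS23} transferred it to maximin share allocations of chores.

The other classical heuristic for uniform machines is LPT, first analyzed in this setting by Gonzalez, Ibarra and Sahni~\cite{GIS77}. Kov\'acs~\cite{Kov10} showed that its ratio lies between $1.54$ and $1+\sqrt3/3$. Hochbaum and Shmoys~\cite{HS88} gave a polynomial-time approximation scheme, so our results concern the guarantee of MULTIFIT and not the approximability of the problem.

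\section{Preliminaries}\label{sec:prelim}

Throughout Sections~\ref{sec:prelim} and~\ref{sec:upper}, let $r=11/8$. We call jobs \emph{items} and use one symbol for an item and its size. The total size of a set $S$ is $\ell(S)$. Items are listed in nonincreasing order, with ties broken once and for all. FFD can equivalently be run one bin at a time: each bin scans the remaining list and takes every item that fits.

A \emph{counterexample} consists of items, numbers $c_1\le\dots\le c_m$, and a partition $(O_1,\dots,O_m)$ of the items with $\ell(O_j)\le c_j$, such that FFD fails with capacities $rc_1,\dots,rc_m$. If Theorem~\ref{thm:upper} fails at a deadline $T$, then $c_j=Ts_j/r$ gives a counterexample.

Fix a counterexample with the fewest bins and, subject to this, the fewest items. Items that follow the first unpacked item could be deleted. So exactly one item $z$ is unpacked, and it is last in the list. Scale so that $z=1$.

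Let $F_j$ be the set that FFD puts into bin $j$, and let $L_j=\ell(F_j)$. Since $z$ fits nowhere,
\begin{equation}\label{eq:full}
L_j>rc_j-1\qquad\text{for every }j.
\end{equation}
An item is \emph{available} at bin $j$ if it is not in $F_1\cup\dots\cup F_{j-1}$.

\begin{lemma}[Domination]\label{lem:dom}
For $h\le k$, there is no injection $f:O_k\to F_h$ with $f(x)\ge x$ for all $x$.
\end{lemma}
\begin{proof}
Suppose there is one. Delete bin $h$ and the items of $F_h$. FFD fills the other bins as before, so it still fails.

For $x\in O_k\setminus F_h$, apply $f$ repeatedly until the result leaves $O_k$. This maps $O_k\setminus F_h$ injectively into $F_h\setminus O_k$ without decreasing sizes. In the partition $O$, let each such $x$ take the place of its deleted image. Now bin $k$ is empty, and if $h<k$ it can take the contents of bin $h$. We obtain a counterexample with fewer bins, a contradiction.
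\end{proof}

\begin{lemma}\label{lem:two}
For every $k$, we have $|O_k|\ge2$, and hence $c_k\ge2$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:dom} excludes $O_k=\emptyset$. If $O_k=\{x\}$, then either $x$ is packed before bin $k$, or $F_k$ contains an item at least as large as $x$. Both contradict Lemma~\ref{lem:dom}.
\end{proof}

In particular, every $F_j$ is nonempty. Let $p_j$ be its first item.

\begin{definition}
An item is \emph{huge} if it exceeds $11/4$. An item is \emph{solitary} if it is not huge and is the only item of some $F_j$.
\end{definition}

A non-huge item fits into every empty FFD bin, which gives the following.

\begin{observation}\label{obs:first}
No non-huge item available at bin $j$ precedes $p_j$ in the list.
\end{observation}

We say that the counterexample has \emph{type II} if some bin $i$ holds a solitary item and has $c_i\ge40/19$. Otherwise it has \emph{type I}. Define three thresholds as follows.
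\[
\begin{array}{c|ccc}
 & A & B & D:=\bigl(r(A+B)-1\bigr)/3\\ \hline
\text{type I} & 1.75 & 1.39 & 1.10583\ldots\\
\text{type II} & 1.84 & 1.45 & 1.17458\ldots
\end{array}
\]

\begin{observation}\label{obs:sol}
Every solitary item exceeds $A$. In type II, every solitary item exceeds $36/19$.
\end{observation}
\begin{proof}
By \eqref{eq:full}, a solitary item exceeds $2r-1=7/4$. In type II, solitary items in bin $i$ or later exceed $\frac{40}{19}r-1=\frac{36}{19}$. Earlier ones are at least $p_i$ by Observation~\ref{obs:first}.
\end{proof}

\subsection{Optimal Bins with Two Items}

\begin{lemma}\label{lem:block}
Let $O_k=\{x,y\}$, where $x$ precedes $y$ and is not huge. Then there is $h\le k$ such that $p_h+y>rc_h$, and either $h=k$ or $p_h$ is the item $x$.
\end{lemma}
\begin{proof}
Let $h$ be the largest index at most $k$ at which both $x$ and $y$ are available. Then $p_h$ is $x$ or precedes $x$. By Lemma~\ref{lem:dom}, every other item of $F_h$ is smaller than $y$. So bin $h$ rejected $y$ while it held only $p_h$, which gives $p_h+y>rc_h$. If $h<k$, then $F_h$ contains $x$ or $y$, and the only possibility is that $p_h$ is $x$.
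\end{proof}

\begin{lemma}\label{lem:pair}
Suppose $F_k$ has no huge item and $p_k\le\frac78c_k$. Then $c_k>A+1$. Moreover, if $O_k=\{x,y\}$ with $x$ preceding $y$, then $x>A$ and $x\ge p_k$.
\end{lemma}
\begin{proof}
The claim is immediate if $|O_k|\ge3$ or $x$ is huge. Otherwise take $h$ from Lemma~\ref{lem:block}. Since $y\le c_k/2$, having $h=k$ would give $p_k>\frac78c_k$. Hence $h<k$ and $x=p_h\ge p_k$. Also $2x\ge x+y>rc_h$.

We show that $x>\min(2,\frac78c_h)$.
\begin{itemize}
\item If $|O_h|\ge3$, then $2x>3r$, so $x>2$.
\item If $O_h$ has an item of size at least $x$, then $2x>r(x+1)$, so $x>2$.
\item Otherwise $O_h=\{x',y'\}$ with $x>x'\ge y'$. By Observation~\ref{obs:first}, $x'$ is not the first item of a bin before $h$. Lemma~\ref{lem:block} applied to $O_h$ then gives $x+y'>rc_h$, so $x>\frac78c_h$.
\end{itemize}
Thus $x>7/4$, which settles type I. In type II, let $i$ be the bin from the definition. If $h\ge i$, then $x>35/19>A$. If $h<i$, then $x\ge p_i>A$. Finally, $c_k\ge x+y>A+1$.
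\end{proof}

\section{The 11/8 Upper Bound}\label{sec:upper}

\subsection{Technical Overview}\label{sec:overview}

The sets $O_j$ contain every item, and the sets $F_j$ contain every item but $z$. So every assignment $w$ of weights to items satisfies
\begin{equation}\label{eq:sum}
\sum_j\bigl(w(F_j)-w(O_j)\bigr)=-w(z).
\end{equation}
We construct weights for which at most three terms are negative, and these are too small to account for $w(z)$.

Consider first the weights $44x-11$. By \eqref{eq:full}, $w(F_j)\ge33L_j>44c_j-32$, whereas $w(O_j)\le44c_j-11|O_j|$. So a term can be negative only if $|O_j|=2$. To repair these terms, we shift weight from large items to items slightly larger than $D$. This works if items larger than $D$ remain available long enough. If they run out early, a step function works instead. We therefore split on the following condition:
\begin{equation}\tag{$*$}\label{eq:star}
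\text{some bin $j$ with $c_j\ge A+B$ holds a non-huge item larger than $D$.}
\end{equation}

\begin{proposition}\label{prop:step}
The minimal counterexample satisfies \eqref{eq:star}.
\end{proposition}
\begin{proposition}\label{prop:affine}
The minimal counterexample does not satisfy \eqref{eq:star}.
\end{proposition}

Theorem~\ref{thm:upper} follows from these two propositions, which we prove in Sections~\ref{sec:step} and~\ref{sec:affine}.

\subsection{Condition $(*)$ Fails}\label{sec:step}

Assume that \eqref{eq:star} fails, and define the half-integral weights
\[
w(x)=\begin{cases}
1 & x\le B,\\
3/2 & B<x\le A,\\
3/2+\lceil 2(x-A)\rceil/2 & x>A.
\end{cases}
\]

\begin{lemma}\label{lem:size}
Every set $S$ satisfies $\ell(S)\ge\frac A2w(S)$. Moreover, if $w(S)$ is at least $3$, $\frac72$ or $\frac92$, then $\ell(S)$ exceeds $A+1$, $A+B$ or $2A+\frac12$, respectively.
\end{lemma}
\begin{proof}
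In the three ranges, the gain $w(x)-x$ is at most $0$, less than $\frac32-B$, and less than $2-A$, respectively. Since $B\ge\frac34A$ and $A<2$, the first claim holds item by item.

Next, note that $2(\frac32-B)\le2-A$. Hence sets of weight exactly $3$, $\frac72$ and $\frac92$ have total gain less than $2-A$, $(2-A)+(\frac32-B)$ and $2(2-A)$, respectively. This gives the stated bounds for these weights. The first claim covers weight $4$ and all weights from $5$ on.
\end{proof}

\begin{lemma}\label{lem:late}
If $c_j\ge A+B$, then $w(F_j)\ge w(O_j)$.
\end{lemma}
\begin{proof}
Every $x\in F_j$ is huge or at most $D$. In both cases $x\le Dw(x)$. For huge items, this follows from $w(x)\ge x-A+\frac32$ and $\frac{11}4(D-1)\ge D(A-\frac32)$. Writing $W=w(F_j)$, we get
\[ A+B\le c_j<(DW+1)/r. \]
By the definition of $D$, this forces $W>3$. There are three cases.
\begin{itemize}
\item $W=\frac72$. Either $F_j$ is one item of size at most $A+2$, or, in type II only, it is a huge item of size at most $A+1$ together with an item of size at most $D$. In each case $c_j<(L_j+1)/r<2A$.
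\item $W=4$. Then $c_j<(4D+1)/r<2A+\frac12$.
\item $W\ge\frac92$. Then $c_j<(DW+1)/r<\frac A2(W+\frac12)$. The last inequality holds at $W=\frac92$, and $D/r<A/2$.
\end{itemize}
In every case Lemma~\ref{lem:size} gives $w(O_j)<W+\frac12$, and so $w(O_j)\le W$.
\end{proof}

\begin{lemma}\label{lem:early}
At most one bin with $c_j<A+B$ has $w(F_j)<w(O_j)$, and for that bin the difference is $\frac12$.
\end{lemma}
\begin{proof}
Let $c_j<A+B$. By Lemmas~\ref{lem:two} and~\ref{lem:size}, $w(O_j)\in\{2,\frac52,3\}$. Weight $\frac52$ forces $c_j>B+1$, and weight $3$ forces $c_j>A+1$. If $|F_j|\ge3$, there is nothing to prove.

Suppose $F_j$ is a single item. It exceeds $A$, so it weighs at least $2$. If $w(O_j)=\frac52$, it exceeds $r(B+1)-1>A+\frac12$. If $w(O_j)=3$, it exceeds $r(A+1)-1>A+1$. So $w(F_j)\ge w(O_j)$.

Suppose $|F_j|=2$ and $w(F_j)<w(O_j)$. Then $p_j\le A$, the second item is at most $B$, and $c_j>B+1$. Thus $p_j\le\frac78c_j$, and Lemma~\ref{lem:pair} gives $c_j>A+1$. Hence $L_j>r(A+1)-1>2B$. It follows that $p_j>B$ and $w(F_j)=\frac52$.

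Since $2p_j\le2A<rc_j$, the second item is the next available item after $p_j$. So no non-huge item larger than $B$ is available after bin $j$, and no later bin is of this kind.
\end{proof}

By Lemmas~\ref{lem:late} and~\ref{lem:early}, the left side of \eqref{eq:sum} is at least $-\frac12$. The right side is $-1$. This proves Proposition~\ref{prop:step}.

\subsection{Condition $(*)$ Holds}\label{sec:affine}

Assume that \eqref{eq:star} holds. Call bin $j$ \emph{regular} if $F_j$ consists of the first $|F_j|$ non-huge items available at $j$.

\begin{observation}\label{obs:one}
Every regular bin with at most three items has $p_j>D$. At most one such bin contains an item of size at most $D$.
\end{observation}
\begin{proof}
If $c_j<A+B$, the item in \eqref{eq:star} is available at $j$. Otherwise $L_j>3D$ by \eqref{eq:full}. Either way $p_j>D$. Once a regular bin takes an item of size at most $D$, no non-huge item larger than $D$ remains.
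\end{proof}

\subsubsection{The weights}

Give each item $x$ the weight in the first line that applies:
\[
w(x)=\begin{cases}
\max(32x+10,\ 44x-18.2) & x\text{ is solitary},\\
\max(32x+5.6,\ 44x-18.2) & x\ge83/60,\\
44x-9.8 & \text{type I and }D<x<1.2,\\
44x-11 & \text{otherwise}.
\end{cases}
\]

In type I we make one adjustment. Call bin $j$ \emph{critical} if it is regular, $|F_j|=4$, and $O_j$ consists of two solitary items. If a critical bin exists, let $J$ be the last one, and put
\[ \theta=\min(p_J,\,21/19),\qquad g=44\theta-11. \]
Cap at $g$ the weight of every item of size at most $21/19$, and cap at $2g$ the weight of every solitary item. Items with $\theta<x\le21/19$ are called \emph{trimmed}. Note that $21/19<D$. In type II, or if there is no critical bin, $J$ is undefined and nothing is capped or trimmed.

\begin{observation}\label{obs:trim}
If $F_j$ contains a trimmed item, then $j<J$ and $c_j\le c_J<(4\theta+1)/r<4$. Every item in a regular bin before $J$ weighs at least $g$.
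\end{observation}
\begin{proof}
If a trimmed item exists, then $\theta=p_J$. That item is packed before $J$ by Observation~\ref{obs:first}. The bound on $c_J$ follows from $L_J\le4\theta$ and \eqref{eq:full}. For the second claim, every item in a regular bin before $J$ has size at least $p_J\ge\theta$, and all such items weigh at least $g$.
\end{proof}

For a non-solitary item, let $\varphi(x)=w(x)-32x$. The following facts can be read off the definitions.
\begin{enumerate}
\item[(W1)] Every item has $33\le w(x)\le44x-9.8$. Also, $w(x)\le44x-11$ unless the third line applies.
\item[(W2)] A non-solitary, untrimmed item has $\varphi(x)\ge\min(12x-11,\,5.6)\ge1$ and $\varphi(x)\ge12x-18.2$. In type I, it has $\varphi(x)\ge3.4$ if $x>D$.
\item[(W3)] A trimmed item has $\varphi(x)\ge33-32\cdot\frac{21}{19}>-2.37$.
\end{enumerate}

Let $\sigma_j=w(F_j)-w(O_j)$ and $\Delta_j=44c_j-w(O_j)$. By (W1), $\Delta_j\ge9.8|O_j|\ge19.6$. If $F_j$ is not a solitary item, then \eqref{eq:full} gives
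\begin{equation}\label{eq:sigma}
\sigma_j>\varphi(F_j)+\Delta_j-32.
\end{equation}

\begin{lemma}\label{lem:opt}
Let $K_j=20$ if $O_j$ consists of two solitary items, and $K_j=15.6$ otherwise. Then $w(O_j)\le\max(44c_j-28,\ 32c_j+K_j)$.
\end{lemma}
\begin{proof}
If $|O_j|\ge3$, or if some $x\in O_j$ has $w(x)\le44x-18.2$, then (W1) gives $w(O_j)\le44c_j-28$. Otherwise $O_j$ has two items. Each weighs at most $32x+10$ if it is solitary, and at most $32x+5.6$ if it is not.
\end{proof}

\subsubsection{Comparing the two packings}

Call bin $j$ \emph{ordinary} if $|F_j|\ge2$, $F_j$ has no huge item, and $p_j\le\frac78c_j$. By Lemma~\ref{lem:pair} and (W1), an ordinary bin satisfies
\begin{equation}\label{eq:ord}
c_j>11/4\qquad\text{and}\qquad\Delta_j\ge20.8.
\end{equation}

\begin{lemma}\label{lem:nonord}
If bin $j$ is not ordinary, then $\sigma_j\ge0$.
\end{lemma}
\begin{proof}
\textbf{Case 1:} $F_j$ is a solitary item $x$. Then $c_j<(x+1)/r<3$, so $|O_j|=2$. In type I we have $c_j<40/19$, so both items of $O_j$ are smaller than $21/19$. Hence, in both types,
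\[ w(O_j)\le44c_j-22<32x+10. \]
If the caps are in force, then also $w(O_j)\le2g$. So $w(O_j)\le w(x)$.

\textbf{Case 2:} $F_j$ has a huge item $x$. Then $\varphi(x)>14.8$. If $F_j$ has at most one trimmed item, then $\varphi(F_j)>12.4$, and \eqref{eq:sigma} gives $\sigma_j>0$. Otherwise $c_j<4$, and $w(F_j)>102.8+66>44c_j-19.6\ge w(O_j)$.

\textbf{Case 3:} $|F_j|\ge2$ and $\frac78c_j<p_j\le\frac{11}4$. Then $w(F_j)\ge44p_j-18.2+33$ and $c_j-p_j<\frac{11}{28}$. Thus $\sigma_j\ge34.4-44(c_j-p_j)>0$.
\end{proof}

\begin{lemma}\label{lem:irr}
If bin $j$ is ordinary and not regular, then $\sigma_j>0$.
\end{lemma}
\begin{proof}
Let $q$ be the first available non-huge item that bin $j$ rejects. Let $S\ne\emptyset$ be the contents of the bin at that moment. Then $\ell(S)+q>rc_j$, and the bin later takes at least one more item. So $w(F_j)\ge32\ell(S)+\varphi(S)+33$, which gives
\begin{equation}\label{eq:irr}
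\sigma_j>\varphi(S)+33+\Delta_j-32q.
\end{equation}

Suppose for a moment that $|S|=1$ and $O_j=\{x,y\}$ with $x\ge y$. Lemma~\ref{lem:pair} gives $x\ge p_j$, so $p_j+q>r(p_j+1)$. Since $p_j\ge q$, this implies
\begin{equation}\label{eq:big}
x\ge p_j\ge q>2.2.
\end{equation}

\textbf{Case 1:} $q<83/60$. If $S$ has a trimmed item, then $rc_j<6$, so $|S|\le4$. Hence $\varphi(S)>-9.48$ in any event. By \eqref{eq:ord} and \eqref{eq:irr}, $\sigma_j>-9.48+53.8-32\cdot\frac{83}{60}>0$.

\textbf{Case 2:} $83/60\le q\le2$. Every item of $S$ has $\varphi\ge5.6$. By \eqref{eq:big}, either $|S|\ge2$ or $|O_j|\ge3$. Thus
\[ \varphi(S)+\Delta_j\ge\min(11.2+20.8,\ 5.6+29.4)=32, \]
and \eqref{eq:irr} gives $\sigma_j>1$.

\textbf{Case 3:} $q>2$. We first show that $F_j$ has no trimmed item. If it had one, we would be in type I with $c_J<4$, so $O_J$ would contain a solitary item smaller than $2$. Since $p_j>2$, the FFD bin of that item would come after $j$. Then $c_j<40/19$, contrary to \eqref{eq:ord}.

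Hence $\varphi(F_j)\ge\varphi(S)+1$. If $|S|\ge2$ or $|O_j|\ge3$, then $\varphi(S)+\Delta_j\ge32$ as in Case 2, and \eqref{eq:sigma} gives $\sigma_j>0$. Otherwise \eqref{eq:big} holds. Then $\varphi(F_j)\ge9.2$, and $w(x)\le44x-16.4$ gives $\Delta_j\ge26.2$. Again \eqref{eq:sigma} gives $\sigma_j>0$.
\end{proof}

We set aside the following ordinary regular bins and call them \emph{exceptional}:
\begin{enumerate}
\item[(E1)] a bin with two items, the second smaller than $83/60$;
\item[(E2)] a bin with three items, the third of size at most $D$;
\item[(E3)] the bin $J$.
\end{enumerate}

\begin{lemma}\label{lem:exc}
The sum of $\sigma_j$ over the exceptional bins is greater than $-28$.
\end{lemma}
\begin{proof}
A bin as in (E1) has $L_j>\frac{11}4r-1$, so $p_j>1.39>83/60$. It leaves no non-huge item of size at least $83/60$, so there is at most one such bin. By Observation~\ref{obs:one}, there is at most one bin as in (E2), and its first item exceeds $D$. Bin $J$ has no trimmed item.

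By (W2) and (W3), in the three cases $\varphi(F_j)$ is at least $3.2$, $-1.4$ and $4$, respectively. By \eqref{eq:sigma} and \eqref{eq:ord}, $\sigma_j>\varphi(F_j)-11.2$. So the three terms exceed $-8$, $-12.6$ and $-7.2$.
\end{proof}

\begin{lemma}\label{lem:reg}
If bin $j$ is ordinary, regular and not exceptional, then $\sigma_j\ge0$.
\end{lemma}
\begin{proof}
If $|F_j|=2$, then $\varphi(F_j)\ge11.2$, and \eqref{eq:sigma} and \eqref{eq:ord} give $\sigma_j>0$. So assume $|F_j|\ge3$.

Suppose we find numbers $\lambda$ and $\Phi$ with $c_j<(\lambda+1)/r$ and $w(F_j)\ge32\lambda+\Phi$. By Lemma~\ref{lem:opt}, $\sigma_j\ge0$ then follows from
\begin{equation}\label{eq:test}
\Phi\ge4\qquad\text{and}\qquad\tfrac{96}{11}\lambda+\Phi\ge\tfrac{256}{11}+K_j.
\end{equation}
The last expression is less than $38.9$ if $K_j=15.6$, and equals $\frac{476}{11}<43.3$ if $K_j=20$. Unless stated otherwise, we take $\lambda=L_j$ and $\Phi=\varphi(F_j)$.

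\textbf{Case 1:} $|F_j|=3$. All three items exceed $D$, so none is trimmed.
\begin{itemize}
\item In type I, $\Phi\ge10.2$ and $\lambda>3.3175$. If $K_j=20$, then $c_j>3.5$ and so $\lambda>3.8125$.
\item In type II, $\Phi>9.2$ and $\lambda>3.52$. If $K_j=20$, then $c_j>72/19$ and so $\lambda>4.2$.
\end{itemize}
In each case \eqref{eq:test} holds.

\textbf{Case 2:} $|F_j|\ge4$ and $K_j=15.6$. If $F_j$ has no trimmed item, then $\lambda\ge4$ and $\Phi\ge4$. If it has one, take $\lambda=4\theta\ge4$ and $\Phi=4$. This choice is valid by Observation~\ref{obs:trim}, because $w(F_j)\ge4g=44\lambda-44\ge32\lambda+4$. In both situations $\frac{96}{11}\lambda+\Phi\ge\frac{428}{11}>38.9$.

\textbf{Case 3:} $|F_j|\ge4$ and $K_j=20$. If $J$ is defined and $j<J$, then $w(F_j)\ge4g\ge w(O_j)$ by Observation~\ref{obs:trim} and the cap on solitary items.

Otherwise $F_j$ has no trimmed item. If $|F_j|\ge5$, then $\lambda,\Phi\ge5$ and \eqref{eq:test} holds. If $|F_j|=4$, then we are in type II, since in type I the bin would be critical and hence equal to $J$. By Observation~\ref{obs:sol}, $c_j>72/19$, so $\lambda>80/19$. By (W2), $\Phi\ge\min(12\lambda-44,\,8.6)>124/19$. Finally,
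\[ \tfrac{96}{11}\cdot\tfrac{80}{19}+\tfrac{124}{19}=\tfrac{476}{11}, \]
so \eqref{eq:test} holds.
\end{proof}

By Lemmas~\ref{lem:nonord}--\ref{lem:reg}, the left side of \eqref{eq:sum} exceeds $-28$. The right side is $-33$. This proves Proposition~\ref{prop:affine}.

\paragraph{Recap:} A failure of FFD at a deadline $T\ge\frac{11}8\OPT$ yields a minimal counterexample. Step weights rule it out when \eqref{eq:star} fails, and piecewise affine weights rule it out when \eqref{eq:star} holds. This proves Theorem~\ref{thm:upper}.

\section{A Hard Example}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}. There are five job sizes:
\[ a=17118,\quad b=13564,\quad d=10534,\quad e=10264,\quad u=10000. \]
There are also five classes of machines. The speeds are chosen so that FFD puts only $k$ jobs on a machine of class $k$, and leaves a gap just too small for another job.
\[
\begin{array}{c|c|c|c|c|c}
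\text{class} & \text{machines} & \text{speed} & \text{optimal set} & \text{FFD set} & \text{FFD load}+u\\ \hline
1 & 55 & 20000 & u,u & a & 27118\\
2 & 24 & 27382 & a,e & b,b & 37128\\
3 & 2 & 30682 & a,b & d,d,d & 41602\\
4 & 6 & 37652 & a,d,u & e,e,e,e & 51056\\
5 & 23 & 44246 & a,b,b & u,u,u,u,u & 60000
\end{array}
\]
The jobs are those in the optimal sets. Thus the sizes $a,b,d,e,u$ occur $55$, $48$, $6$, $24$ and $116$ times, for a total of $249$ jobs. Each optimal set has total size equal to the speed of its machine, so $\OPT=1$.

\begin{lemma}\label{lem:fail}
$\FFD(T)$ fails on this instance for every $T<1.3559$.
\end{lemma}
\begin{proof}
This is clear for $T<1$, so let $1\le T<1.3559$. In every row, the last entry is at least $1.3559$ times the speed. Hence a machine that holds its listed FFD set has no room for another job.

The listed sets of classes 1 and 2 fit because $T\ge1$. So these classes take exactly the jobs of sizes $a$ and $b$. If $T\ge1.1$, the listed sets of classes 3 and 4 also fit, and these classes take exactly the jobs of sizes $d$ and $e$. If $T<1.1$, their capacities are below $4u$ and $5u$, respectively. Either way, a machine of class 3 takes at most three jobs and a machine of class 4 at most four. A machine of class 5 has capacity below $6u$ and takes at most five.

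FFD therefore packs at most $55+48+6+24+115=248$ jobs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The first claim is Lemma~\ref{lem:fail}. For the second, suppose $\FFD(T)$ succeeds and its schedule has makespan $T'\le T$. Then $\FFD(T')$ makes the same decisions: every accepted job still fits, and every rejected job still does not. So $\FFD(T')$ succeeds, and $T'\ge1.3559$.
\end{proof}

\end{document}
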